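\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}
\newcommand{\ssq}{\subseteq}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\inter}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Poincar\'e theory for pinched continua}
\author{Claude}
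\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"ager and Koropecki proved a Poincar\'e classification for annulus homeomorphisms restricted to circloids with decomposable boundary. We prove such a classification for homeomorphisms of pinched continua, a class which contains all circloids and all annular continua with empty interior. The continuum need not be planar or irreducible, and the homeomorphism need not extend to an ambient space. A monotone semiconjugacy to an irrational rotation exists if and only if the rotation number is irrational and the continuum satisfies an explicit decomposability condition. On decomposable cofrontiers, invertibility can be dropped as well.

For annular continua without periodic points, we show that the condition follows from arcwise connectedness, and also from bounded deviations together with an accessibility assumption. An example shows that the existence of a compact generator is not enough.
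\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's theorem, an orientation-preserving circle homeomorphism either has a rational rotation number and a periodic orbit, or is a monotone extension of an irrational rotation. Here a map is called \emph{monotone} if its fibres are connected. In surface dynamics one meets invariant continua which wind around an annulus as a circle does, but have a far more complicated topology, and one would like to know on which of them this alternative survives.

Barge and Gillette \cite{BG1} settled the uniqueness of the rotation number and the rational case for decomposable cofrontiers. J\"ager and Koropecki \cite[Theorem 1.1]{JK} obtained the full classification, including the semiconjugacy, for circloids with decomposable boundary. Parts of the theory are known in greater generality. The rotation number is unique on compactly generated annular continua with empty interior \cite{JP}, and rational rotation numbers are realised by periodic orbits on all annular continua \cite{Ko}. The construction of the semiconjugacy in \cite{JK}, however, relies on the minimality of circloids among annular continua, and is carried out for homeomorphisms of the surrounding annulus. Our aim is to remove both restrictions and to identify the exact hypothesis that takes the place of decomposability.

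Let $\T=\R/\Z$, let $X$ be a metric continuum, and fix a continuous map $p\colon X\to\T$ which is not null-homotopic. The \emph{lift} of $X$ is
\[
\cX=\{(x,r)\in X\times\R\mid p(x)=r+\Z\},\qquad\text{with}\quad \pi_1(x,r)=r,\quad T(x,r)=(x,r+1).
\]
We compactify it to $\cX^*=\cX\cup\{\pm\infty\}$ according to the values of $\pi_1$. A \emph{bridge} is a subcontinuum of $\cX^*$ containing both ends $\pm\infty$. A \emph{pinch point} is a point of $\cX$ which lies on every bridge. We write $\cP$ for the set of pinch points and $P$ for its projection to $X$. We call $X$ \emph{pinched} if $P\neq\emptyset$, and \emph{irreducible} if $P=X$. A \emph{splitting} of $X$ is a pair of continua $\cL,\cR$ with
\[
\cX^*=\cL\cup\cR,\qquad +\infty\notin\cL,\qquad -\infty\notin\cR .
\]
It is \emph{thin} if $\cL\cap\cR\cap\cP$ is nowhere dense in $\cP$. Finally, a continuous map $f\colon X\to X$ has \emph{degree one} if $p\circ f$ is homotopic to $p$. It then has a lift $F\colon\cX\to\cX$ commuting with $T$.

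\begin{thm}\label{t.main}
Let $f$ be a degree one homeomorphism of a pinched continuum $X$, with lift $F$.
\begin{itemize}
\item[(a)] If $X$ has a splitting, then there are $\rho\in\R$ and $C>0$ such that
\begin{equation}\label{e.bd}
|\pi_1(F^n(z))-\pi_1(z)-n\rho|\le C\qquad\text{for all } z\in\cX,\ n\in\Z .
\end{equation}
Moreover, $\rho=k/q$ if and only if $F^q(K)=T^k(K)$ for some continuum $K\ssq\cX$.
\item[(b)] If $X$ has a thin splitting and $\rho$ is irrational, then $f$ is monotonically semiconjugate to the rotation by $\rho$. Any two such semiconjugacies differ by a constant.
\item[(c)] Conversely, if $f$ is monotonically semiconjugate to some irrational rotation, then $X$ has a thin splitting and $\rho$ is irrational.
\end{itemize}
\end{thm}

We refer to \eqref{e.bd} as \emph{bounded deviations}. For subsets of the annulus $\A=\T\times\R$, we always let $p$ be the first coordinate. An essential annular continuum $A$, with upper and lower complementary domains $U^+$ and $U^-$, has $P=\bd U^+\cap\bd U^-$. Hence circloids and annular continua with empty interior are pinched. If $A$ is not pinched, then its interior contains an essential annulus, and a twist supported there has a whole interval of rotation numbers. So no classification of this kind can hold for the remaining annular continua.

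\begin{cor}\label{c.annulus}
Let $\varphi$ be a homeomorphism of $\A$ homotopic to the identity, and let $A$ be an invariant pinched annular continuum such that $A$ or $\bd A$ has a thin splitting. Then all points of $A$ have the same rotation number $\rho$. It is rational exactly when $A$ contains a periodic point, and irrational exactly when $\varphi|_A$ is monotonically semiconjugate to an irrational rotation, which can then be taken to be the rotation by $\rho$.
\end{cor}

The boundary of a circloid is irreducible, and it has a thin splitting as soon as it is decomposable (Lemma~\ref{l.irreducible}). Thus Corollary~\ref{c.annulus} contains \cite[Theorem 1.1]{JK}. By Theorem~\ref{t.main}(c), its hypothesis is necessary in the irrational case. Note that without an ambient homeomorphism we only obtain a periodic continuum in the rational case, and make no claim about periodic points.

In the irreducible case the map need not even be invertible. The next result applies to every continuous degree one self-map of a decomposable cofrontier. For the circle, the semiconjugacy goes back to Auslander and Katznelson \cite{AK}.

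\begin{thm}\label{t.endo}
Let $X$ be irreducible and have a splitting, and let $f\colon X\to X$ be continuous of degree one. Then either every number in some non-degenerate interval is the rotation number of a point, or all points have the same rotation number $\rho$. The map $f$ is monotonically semiconjugate to an irrational rotation if and only if the second case occurs and $\rho$ is irrational.
\end{thm}

In the annulus, the dynamics often produce a thin splitting by themselves.

\begin{thm}\label{t.criteria}
Let $\varphi$ be a homeomorphism of $\A$ isotopic to the identity, and let $A$ be an invariant pinched annular continuum without periodic points. Then $\varphi|_A$ is monotonically semiconjugate to an irrational rotation in each of the following cases.
\begin{itemize}
\item[(a)] $A$ is arcwise connected.
\item[(b)] $P$ contains a point accessible from $U^+$ and a point accessible from $U^-$, and either $\varphi|_A$ has bounded deviations or $\bd A$ contains no essential indecomposable continuum.
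\item[(c)] $\varphi|_{\bd A}$ has a dense orbit, and $\varphi|_A$ is semiconjugate to an irrational rotation.
\end{itemize}
\end{thm}

Deviations are bounded whenever $A$ has a splitting or $\varphi|_A$ has an irrational rotation factor. The accessibility assumption in (b) is automatic for circloids. Both (b) and (c) rest on the following statement about arbitrary annular continua. If the upper prime ends rotation number is irrational, then the \emph{angle function} $\theta\colon U^+\to\T$ is the argument in the Riemann coordinate, followed by the Poincar\'e semiconjugacy of the circle of prime ends.

\begin{thm}\label{t.angles}
Let $\varphi$ be a homeomorphism of $\A$ isotopic to the identity, and let $A$ be an invariant annular continuum whose upper prime ends rotation number $\rho$ is irrational. Suppose that $\varphi|_A$ has bounded deviations, or that $\bd U^+$ contains no essential indecomposable continuum. Then $\theta$ extends continuously to an invariant dense $G_\delta$ subset of $\bd U^+$ which contains all accessible points, and $\theta\circ\varphi=\theta+\rho$ on this set.
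\end{thm}

The model for this statement is the theorem of Rogers \cite{Ro}, which builds on work of Pommerenke and Rodin \cite{PR}: for a bounded irreducible local Siegel disk, either the angle extends to the whole boundary or the boundary is indecomposable. See also \cite{BGM} for cofrontiers.

Finally, one might hope that a splitting alone, or equivalently a compact generator as in \cite{JP}, yields a semiconjugacy. This is false.

\begin{thm}\label{t.example}
For every irrational $\rho$ there are an annular continuum $A$ with empty interior which has a splitting, and homeomorphisms $\varphi_1,\varphi_2$ of $\A$, isotopic to the identity, which preserve $A$ and have rotation number $\rho$ on it, such that
\begin{itemize}
\item[(i)] $\varphi_1|_A$ is not semiconjugate to any irrational rotation;
\item[(ii)] $\varphi_2|_A$ is semiconjugate to the rotation by $\rho$, but not monotonically.
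\end{itemize}
\end{thm}

The construction combines a Cantor set of hairs, as in Walker's examples \cite{Wa}, with an oscillating change of coordinates used by J\"ager and Tal \cite[Section 4]{JT}.

\section{Notation and preliminaries}\label{s.prelim}

The \emph{width} of a subset of $\cX$ is the diameter of its image under $\pi_1$. The rotation number of a point $z$ is $\lim_{n\to\infty}\pi_1(F^n(z))/n$, if the limit exists. Lifts of degree one maps extend to $\cX^*$ by fixing the ends. Hence the closed set $\cP$ is invariant under $T$ and under lifts of degree one homeomorphisms.

We use two standard facts. Preimages of connected sets under proper monotone surjections are connected. If $Y$ is a proper closed subset of a continuum, then every component of $Y$ meets the boundary of $Y$ (\emph{boundary bumping}).

A closed set $Y\ssq X$ is \emph{essential} if $p|_Y$ has no continuous real-valued lift. For compact subsets of $\A$, this means that $Y$ separates the two ends of $\A$.

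\begin{lem}\label{l.essential}
If $Y\ssq X$ is essential and $\cY\ssq\cX$ is its preimage, then $\cY\cup\{\pm\infty\}$ contains a bridge. In particular, $P\ssq Y$.
\end{lem}

\begin{proof}
Otherwise this compact set is the disjoint union of closed sets $\cY^-\ni-\infty$ and $\cY^+\ni+\infty$. The function
\[
n(z)=\#\{k\le0\mid T^kz\in\cY^+\}-\#\{k>0\mid T^kz\in\cY^-\}
\]
is locally constant on $\cY$ and satisfies $n\circ T=n+1$. So $\pi_1-n$ descends to a real-valued lift of $p|_Y$.
\end{proof}

By an \emph{annular continuum} we always mean an essential continuum $A\ssq\A$ whose complement has exactly two components $U^\pm$. A \emph{circloid} is a minimal annular continuum; it satisfies $\bd A=\bd U^+=\bd U^-$. A \emph{cofrontier} is a circloid with empty interior. We denote the lifts of $A$, $U^\pm$ and $\varphi$ to $\R^2=\C$ by $\cA$, $\cU^\pm$ and $\Phi$.

\begin{lem}\label{l.pinch}
For an annular continuum $A$ we have $P=\bd U^+\cap\bd U^-$. If this set is non-empty, then $\bd A$ is a continuum with the same pinch points as $A$.
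\end{lem}

\begin{proof}
The sets $\bd U^\pm$ are essential continua with union $\bd A$. So Lemma~\ref{l.essential} gives $P\ssq\bd U^+\cap\bd U^-$, both for $A$ and for $\bd A$. Conversely, if $D$ is a disk around a point of $\bd\cU^+\cap\bd\cU^-$, then $\cU^+\cup D\cup\cU^-$ contains a path from far above $\cA$ to far below it. Every bridge meets this path, and hence meets $D$.
\end{proof}

Now let $\varphi$ be isotopic to the identity with $\varphi(A)=A$, and write $U=U^+$, $\cU=\cU^+$. We recall some facts on prime ends; see \cite[Chapters 2 and 9]{Po}. There is a conformal map $\Psi$ from the upper half-plane onto $\cU$ which commutes with $T$, and $\Psi(w)-w$ converges as $\operatorname{Im}w\to\infty$. The curves $\sigma_s=\Psi(s+i(0,\infty))$, and their projections to $\A$, are called \emph{rays}. The set $E$ of those $s\in\R$ for which $\sigma_s$ lands at a point $x_s\in\bd\cU$ is dense. The landing points are exactly the accessible points, and they are dense in $\bd\cU$. Arcs in $\cU$ of small diameter which end on $\bd\cU$ have $\Psi$-preimages of small diameter. The map $\Psi^{-1}\Phi\Psi$ extends to the closed half-plane, and its restriction $g$ to $\R$ is an increasing homeomorphism commuting with $T$, with $x_{g(s)}=\Phi(x_s)$ for $s\in E$. The translation number of $g$ is the upper \emph{prime ends rotation number} $\rho^+$, and $\rho^-$ is defined in the same way.

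We shall use the following published results.
\begin{itemize}
\item[(F1)] A homeomorphism of the plane has a fixed point in every invariant non-separating continuum \cite{CL,Be}.
\item[(F2)] If $\rho^+$ or $\rho^-$ is rational, then $A$ contains a periodic point \cite{BG2}. Both numbers lie in the convex hull of the rotation numbers of points of $\cA$ \cite{Ma}. (See also \cite{Ko} for these formulations.)
\item[(F3)] If a univalent function on the half-plane has a limit along some curve ending at $s\in\R$, then it has the same limit along the vertical ending at $s$ (Lindel\"of; see \cite[Chapter 2]{Po}).
\item[(F4)] In a simply connected proper subdomain of $\C$, the diameter of a hyperbolic geodesic segment is at most an absolute constant times the diameter of any path in the domain with the same endpoints (Gehring--Hayman; \cite[Theorem 4.20]{Po}).
\item[(F5)] A closed subset of the plane which separates two points has a component which separates them \cite[Chapter V, Theorem 14.3]{Ne}.
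\end{itemize}

\section{Splittings}

In this section $X$ is pinched and $(\cL,\cR)$ is a splitting. Choose $m>0$ with $\cL\ssq\{\pi_1<m\}$ and $\cR\ssq\{\pi_1>-m\}$, and let $M=2m+1$. Since $\cL\cup\cR=\cX^*$, for every $a\in\R$ there are integers $k,l$ with
\begin{equation}\label{e.translates}
\{\pi_1\le a-M\}\ssq T^k\cL\ssq\{\pi_1<a\},\qquad
\{\pi_1\ge a+M\}\ssq T^l\cR\ssq\{\pi_1>a\}.
\end{equation}
The principle behind the next lemma, that long continua cannot avoid anything in the middle of their range, is familiar for circloids from \cite{BG1,JK,Ko}.

\begin{lem}\label{l.long}
\begin{itemize}
\item[(a)] A continuum $K\ssq\cX$ contains every $w\in\cP$ with $\min\pi_1(K)+M<\pi_1(w)<\max\pi_1(K)-M$.
\item[(b)] Every set $B\ssq\cX$ of finite width is contained in a subcontinuum of $\cX$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply \eqref{e.translates} with $a=\pi_1(w)$. Then $T^k\cL\cup K\cup T^l\cR$ is a bridge, and only its middle part can contain $w$.

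(b) Choose $k$ with $B\ssq T^k\cL$, a pinch point $w$ with $\pi_1(w)<\inf\pi_1(B)-M$, and $a<\pi_1(w)-M$. By boundary bumping, every component of $T^k\cL\cap\{\pi_1\ge a\}$ reaches the level $a$. By (a), each component which meets $B$ contains $w$. So there is only one such component.
\end{proof}

A \emph{generator} is a continuum $G\ssq\cX$ which meets $TG$ and whose translates cover $\cX$. By Lemma~\ref{l.long}(b), a splitting yields a generator. Conversely, a generator yields the splitting formed by $\{-\infty\}\cup\bigcup_{k\le0}T^kG$ and $\{+\infty\}\cup\bigcup_{k\ge0}T^kG$.

The following argument is classical in the theory of irreducible continua \cite[\S48]{Ku}.

\begin{lem}\label{l.irreducible}
An irreducible continuum with a splitting has a thin splitting. In particular, this applies to the boundary of a circloid whenever that boundary is decomposable.
\end{lem}

\begin{proof}
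By Lemma~\ref{l.essential} there is a bridge, and by irreducibility it equals $\cX^*$. Suppose that $\cX^*\sm\cL$ is the disjoint union of non-empty open sets $O_1\ni+\infty$ and $O_2$. Then $\cL\cup O_1$ is a bridge missing $O_2$, which is impossible. Hence $\cR'=\ol{\cX^*\sm\cL}\ssq\cR$ is a continuum. The set $\cL\cap\cR'$ is the boundary of a closed set, so it is nowhere dense.

The boundary of a circloid is irreducible by Lemma~\ref{l.pinch}. If it is decomposable, then it has a generator by \cite[Lemma 3.3]{JK}.
\end{proof}

\section{Construction of the factor map: Proof of Theorem~\ref{t.main}}

Let $X$, $f$ and $F$ be as in Theorem~\ref{t.main}.

\begin{proof}[Proof of part (a)]
Let $G\ssq\cX$ be a continuum containing $\pi_1^{-1}([0,1])$. If $F^n(G)$ has width greater than $2M+j$, then it contains $j$ consecutive translates of a pinch point, by Lemma~\ref{l.long}. So $G$ contains $j$ consecutive translates of a point, and has width at least $j-1$. Therefore the widths of the sets $F^n(G)$ are bounded.

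It follows that the $T$-invariant functions $u_n=\pi_1\circ F^n-\pi_1$ satisfy $\max u_n-\min u_n\le C$ for some $C$. The sequence $\max u_n$ is subadditive and $\min u_n$ is superadditive. Hence there is $\rho$ with $\min u_n\le n\rho\le\max u_n$ for all $n\ge1$. This gives \eqref{e.bd}, first for $n\ge0$ and then for all $n$.

If $F^q(K)=T^k(K)$ for a continuum $K$, then clearly $\rho=k/q$. Conversely, let $\rho=k/q$ and $F_0=T^{-k}F^q$. Choose a continuum $K_0\ssq\cX$ which contains some point and its $F_0$-image. Then $\bigcup_{n\in\Z}F_0^n(K_0)$ is connected, and it has finite width by \eqref{e.bd}. Its closure is the required continuum.
\end{proof}

For irrational $\rho$ we put $Q=\Z+\rho\Z$. If $t=n\rho+k\in Q$, we write $w_t=F^nT^k(w)$ for points $w$, and use the same notation for sets.

Let $\cY\ssq\cX$ be the preimage of an invariant subcontinuum of $X$. We call $H\colon\cY\to\R$ \emph{linearising} if it is a continuous monotone surjection with $H\circ T=H+1$ and $H\circ F=H+\rho$ for some irrational $\rho$. Such a map projects to a monotone semiconjugacy. Since $H-\pi_1$ is bounded, we may set $H(\pm\infty)=\pm\infty$, and then $\{H\le a\}$ and $\{H\ge a\}$ are continua. Their union is a bridge, so $\cP\ssq\cY$, and $\rho$ is the rotation number of the pinch points. Further, $H(\cP)$ is closed and invariant under translation by $Q$, so $H(\cP)=\R$.

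\begin{lem}\label{l.unique}
Two linearising maps $H,H'$ differ by a constant on the intersection of their domains.
\end{lem}

\begin{proof}
Normalise both to vanish at some $w\in\cP$, so that $H(w_t)=H'(w_t)=t$. If $H(z)<t<H'(z)$ for some $z$ and $t\in Q$, then $\{H\le H(z)\}\cup\{H'\ge H'(z)\}$ is a bridge which misses $w_t$. The same applies with $H$ and $H'$ exchanged.
\end{proof}

As in \cite{Ja,JK}, the semiconjugacy will be read off from an ordered equivariant family of sets. Here the order is obtained from the orbit of one generic pinch point.

\begin{proof}[Proof of part (b)]
Let $(\cL,\cR)$ be a thin splitting. By Baire's theorem there is $w\in\cP$ such that no point $w_t$, $t\in Q$, lies in $\cL\cap\cR$. By \eqref{e.bd}, we have $w_t\in\cL$ for very negative $t$ and $w_t\in\cR$ for large $t$.

We claim that $w_s\in\cR$ and $s<t$ imply $w_t\in\cR$. Let $\delta=t-s$. There is an integer $j$ with $w_{j\delta}\in\cL$ and $w_{(j+1)\delta}\notin\cL$. Hence $\cL_{s-j\delta}$ contains $w_s$ but not $w_t$. Since $w_s\in\cR$, the set $\cL_{s-j\delta}\cup\cR$ is a bridge. It must contain $w_t$, and the claim follows.

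Consequently there is $c\in\R$ such that $w_t\notin\cR$ for $t<c$ and $w_t\notin\cL$ for $t>c$. Given $s<u$ in $Q$, choose $t\in Q\cap(s+c,u+c)$. Then $w_t\notin\cL_s\cup\cR_u$, so this union is not a bridge. We have shown that
\begin{equation}\label{e.disjoint}
\cL_s\cap\cR_u=\emptyset,\quad\text{and hence}\quad\cL_s\ssq\cL_u,\ \ \cR_u\ssq\cR_s,\qquad\text{for all } s<u\text{ in }Q.
\end{equation}

Define $H(z)=\inf\{s\in Q\mid z\in\cL_s\}$ for $z\in\cX$. This is finite by \eqref{e.bd}, and $H\circ T=H+1$, $H\circ F=H+\rho$. By \eqref{e.disjoint},
\[
\{z\in\cX\mid H(z)<a\}=\bigcup_{s<a}(\cX\sm\cR_s),\qquad
\{z\in\cX\mid H(z)>a\}=\bigcup_{s>a}(\cX\sm\cL_s).
\]
So $H$ is continuous, and as before $H(\cP)=\R$. With the ends included, the sets $\{H\le a\}=\bigcap_{s>a}\cL_s$ and $\{H\ge a\}=\bigcap_{s<a}\cR_s$ are nested intersections of continua, and hence continua.

It remains to show that $H^{-1}(a)$ is connected. Fix a pinch point $w'$ in this fibre, and let $z\in H^{-1}(a)$ and $\eps>0$. Boundary bumping in $\{H\le a\}$ and in $\{H\ge a\}$ gives a continuum $K\ssq H^{-1}([a-\eps,a+\eps])$ through $z$ which reaches both levels $a\pm\eps$. The set $\{H\le a-\eps\}\cup K\cup\{H\ge a+\eps\}$ is a bridge, so $w'\in K$. Thus $H^{-1}(a)$ is the nested intersection, over $\eps>0$, of the components of $w'$ in $H^{-1}([a-\eps,a+\eps])$, and is therefore a continuum. Hence $H$ is linearising.

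Uniqueness follows from Lemma~\ref{l.unique} and the next lemma. The sign $-1$ cannot occur there for a semiconjugacy to the rotation by $\rho$, because $2\rho\notin\Z$.
\end{proof}

\begin{lem}\label{l.lift}
If $h\colon X\to\T$ is a monotone semiconjugacy from $f$ to an irrational rotation, then $h$ or $-h$ lifts to a linearising map $H\colon\cX\to\R$.
\end{lem}

\begin{proof}
Since $P$ is compact and invariant, $h(P)=\T$. Cut $\T$ into three closed arcs. None of their preimages contains $P$, so by Lemma~\ref{l.essential} the map $p$ has a real-valued lift on each of them. Any two of the preimages meet in a fibre, which is connected, so the lifts differ there by an integer constant. The cyclic sum of these three constants is the obstruction to a global lift. For $h$ in place of $p$ this sum is $\pm1$. Hence $p-dh$ has a real-valued lift for some integer $d$, and $d\ne0$ because $X$ is essential.

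Subtracting this lift from $\pi_1$, we obtain a continuous map $H\colon\cX\to\R$ with $H\circ T=H+1$ which lifts $dh$. The locally constant function $H/d-h \bmod 1$ divides $\cX$ into $|d|$ closed sets, and on each of them $H$ is a proper monotone surjection. Each of these sets forms a bridge together with the ends. As $X$ is pinched, $|d|=1$. Finally, if $\beta$ is the angle of the rotation, then $H\circ F-H$ descends to a continuous function on $X$ with values in $d\beta+\Z$. So it is an irrational constant.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $H$ be given by Lemma~\ref{l.lift}. Then $\rho$ is irrational, and $(\{H\le a\},\{H\ge a\})$ is a splitting for every $a$. Only countably many of the disjoint closed sets $H^{-1}(a)\cap\cP$ have interior in $\cP$, so some of these splittings are thin.
\end{proof}

\subsection{Proof of Corollary~\ref{c.annulus}}
Apply Theorem~\ref{t.main} to $X=A$ or $X=\bd A$, according to the hypothesis. If $\rho=k/q$, then $T^{-k}\Phi^q$ preserves a continuum $K\ssq\cA$. The union of $K$ with its bounded complementary domains lies in $\cA$, and it contains a fixed point of $T^{-k}\Phi^q$ by (F1). Conversely, a periodic point has a rational rotation number and excludes irrational rotation factors. This settles the case $X=A$. For $X=\bd A$ it remains to treat the interior of $A$.

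Let $D$ be a component of $\inter\cA$, and let $\lambda$ be a path which lies in $D$ except for its endpoints $z,z'\in\bd\cA$. If $\pi_1(z')-\pi_1(z)>2M+1$, then \eqref{e.translates} provides translates of $\cL$ and $\cR$ which, together with $\lambda$, form a bridge missing some pinch point. By Lemma~\ref{l.pinch} this is impossible. Since every point of $D$ can be joined vertically to $\bd D$, the width of $D$ is at most $2M+1$. As $\Phi$ permutes these components, the deviations are bounded on all of $\cA$.

Now let $\rho$ be irrational and $H\colon\bd\cA\to\R$ linearising. If $H(z)<H(z')$, then
\[
\{H\le H(z)\}\cup\lambda\cup\{H\ge H(z')\}
\]
is a bridge which misses the pinch points with intermediate values. So $H$ is constant on the points of $\bd D$ accessible from $D$, and hence on $\bd D$. Extend $H$ to $D$ by this constant. The extension is continuous, because the segment from a point of $D$ to a point of $\bd\cA$ meets $\bd D$. It is equivariant, and its fibres remain connected. \qed

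\subsection{Proof of Theorem~\ref{t.endo}}
Let $G$ be a continuum containing $\pi_1^{-1}([0,1])$. Suppose first that the widths of $F^n(G)$, $n\ge1$, are unbounded. Since $\cP=\cX$, Lemma~\ref{l.long} gives $n$ and $k$ with $F^n(G)\supseteq T^kG\cup T^{k+1}G$. By compactness, for every sequence $k_j\in\{k,k+1\}$ there is $z\in G$ with $F^{nj}(z)\in T^{k_1+\dots+k_j}G$ for all $j$. So every number in $[k/n,(k+1)/n]$ is a rotation number. If the widths are bounded, then the proof of Theorem~\ref{t.main}(a) gives \eqref{e.bd} for $n\ge0$.

The proof of Lemma~\ref{l.lift} used invertibility only to get $h(P)=\T$, which is now trivial. Hence a monotone semiconjugacy to an irrational rotation forces the second case, with $\rho$ irrational.

Conversely, assume the second case with $\rho$ irrational. The map $F$ is onto, since $F(\cX^*)$ is a bridge. Consider the inverse limit
\[
X'=\{(x_0,x_1,\dots)\mid f(x_{j+1})=x_j\},\qquad f'(x_0,x_1,\dots)=(f(x_0),x_0,x_1,\dots),
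\]
with the map $p'=p(x_0)$. Its compactified lift is the inverse limit of $(\cX^*,F)$. This is a continuum, so $p'$ is not null-homotopic. Any bridge in it projects onto $\cX^*$ in every coordinate, so $X'$ is irreducible.

By \eqref{e.translates}, there are translates $\cL^{(n)}$ of $\cL$ with
\[
\{\pi_1\le C-n\rho\}\ssq\cL^{(n)}\ssq\{\pi_1\le C+M-n\rho\}.
\]
Let $K_n$ be the set of sequences $(z_j)$ in the inverse limit of $(\cX^*,F)$ with $z_n\in\cL^{(n)}$. By \eqref{e.bd},
\[
\{\pi_1(z_0)\le0\}\ssq K_n\ssq\{\pi_1(z_0)\le2C+M\}.
\]
Let $\cL'$ be the Hausdorff limit of a subsequence of $(K_n)$. It satisfies the same inclusions. Its $j$-th projection is a limit of the continua $F^{n-j}(\cL^{(n)})$, and is therefore connected. Since a closed subset of an inverse limit is the inverse limit of its projections, $\cL'$ is a continuum. Constructing $\cR'$ symmetrically, we obtain a splitting of $X'$.

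By Lemma~\ref{l.irreducible} and Theorem~\ref{t.main}, there is a monotone semiconjugacy $h'$ from the homeomorphism $f'$ to the rotation by $\rho$. Two sequences with the same entry $x_0$ are forward asymptotic under $f'$, so $h'$ takes the same value on them. Thus $h'=h(x_0)$ for a continuous semiconjugacy $h\colon X\to\T$. The fibres of $h$ are projections of those of $h'$, and so they are connected. \qed

\section{Angles of boundary points}

In this section and the next, $\varphi$ is isotopic to the identity and $A$ is an invariant annular continuum, not necessarily pinched, for which $\rho=\rho^+$ is irrational. Let $\eta\colon\R\to\R$ be a lifted Poincar\'e semiconjugacy of $g$. It is continuous and non-decreasing, with $\eta\circ T=\eta+1$ and $\eta\circ g=\eta+\rho$. The angle function $\theta$ takes the value $\eta(s)\bmod1$ on the projection of $\sigma_s$, and we call this value the \emph{angle} of the ray.

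For $z\in\A\sm U$, let $\Theta(z)$ be the set of all limits of $\theta(w_n)$ with $w_n\in U$ and $w_n\to z$. It is compact, and it is non-empty exactly on $\bd U$. It depends upper semicontinuously on $z$, and $\Theta(\varphi(z))=\Theta(z)+\rho$. Hence
\[
N=\{z\in\bd U\mid\Theta(z)\text{ has more than one element}\}
\]
is an invariant $F_\sigma$ set, and $\theta$ extends continuously to $\ol U\sm N$. Joining $w_n$ to a nearest boundary point shows that
\begin{equation}\label{e.access}
\text{every $t\in\Theta(z)$ is a limit of angles of rays whose landing points tend to $z$.}
\end{equation}
For a closed arc $J\ssq\T$, possibly a point, let $I(J)=\{z\mid\Theta(z)\cap J\ne\emptyset\}$. This is a continuum. Indeed, it is the nested intersection of the closures of the connected sets on which the imaginary part of the Riemann coordinate and the distance from $\theta$ to $J$ are both less than $\eps$.

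\begin{lem}\label{l.separation}
Let $a\ne b$ in $\T$, and let $W\ssq\A\sm U$ be a connected set such that $\Theta(W)$ meets both components of $\T\sm\{a,b\}$.
\begin{itemize}
\item[(a)] $W$ meets every continuum $Y\ssq A$ on which rays of angles $a$ and $b$ land.
\item[(b)] If $a,b\in\Theta(z)$ for some $z$, then $\ol{\Theta(W)}$ contains $a$ or $b$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise $W$ lies in a component $O$ of the complement of $Y$ and the two rays. Then $O$ contains two points of $U$ whose angles are separated by $a$ and $b$. Compactify $\A$ to a sphere. Going from the upper end along a ray to the first point, inside $O$ to the second, and back along a ray gives a loop. The two given rays, joined by a path close enough to $Y$ to miss this loop, form a second loop. The loops meet only at the upper end, and they cross there. This is impossible on the sphere.

(b) Otherwise, for small $\eps$, the continuum $Y=I([a-\eps,a+\eps])\cup I([b-\eps,b+\eps])$ misses $W$. Rays with angles arbitrarily close to $a$ and to $b$ land on $Y$, which contradicts (a).
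\end{proof}

Let $V$ be the component of $\A\sm\ol U$ which contains $U^-$. Then $\bd V$ is an essential invariant subset of $\bd U$, and $P\ssq\bd V$. The first statement below is a pointwise counterpart of a result on intersecting impressions in \cite{PR}.

\begin{lem}\label{l.connected}
Every set $\Theta(z)$ is connected. If $N\neq\emptyset$, then $\bd V\ssq N$.
\end{lem}

\begin{proof}
Suppose that $\T\sm\Theta(z)$ has two components, with right endpoints $a,b\in\Theta(z)$. Choose $n$ such that $\delta=n\rho\bmod1$ is small and positive. Then $\Theta(\varphi^n(z))$ contains $a+\delta$ and $b+\delta$, but neither $a$ nor $b$. This contradicts Lemma~\ref{l.separation}(b).

Next, suppose that $\Theta(z)$ contains two points $a\ne b$, and that there is $w\in\bd V\sm N$. Some iterates $w',w''$ of $w$ have their angles in different components of $\T\sm\{a,b\}$. Then $W=V\cup\{w',w''\}$ contradicts Lemma~\ref{l.separation}(b).
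\end{proof}

\begin{lem}\label{l.wild}
If $N$ contains an accessible point, then $\Theta(z)=\T$ for all $z\in N$, and $\bd U$ contains an essential indecomposable continuum.
\end{lem}

\begin{proof}
Let a ray of angle $t$ land at $x\in N$. By Lemma~\ref{l.connected}, $\Theta(x)\supseteq t+J$ for a non-degenerate closed arc $J$ with endpoint $0$. Let $z\in N$, $u\in\inter\Theta(z)$ and $v\in\inter J$. The continuum $Y=I(\{u+v\})$ contains $\varphi^n(x)$ whenever $t+n\rho\in u+v-J$, and this arc is a neighbourhood of $u$. So the angles of the rays landing on $Y$ are dense near $u$. Lemma~\ref{l.separation}(a) gives $z\in Y$, that is, $u+v\in\Theta(z)$. Thus $\inter\Theta(z)+\inter J\ssq\inter\Theta(z)$, which forces $\Theta(z)=\T$.

By Zorn's lemma there is a minimal subcontinuum $S$ of $\bd U$ containing $N$. It is essential, as it contains $\bd V$. Rays of angles $t$, $t+\rho$ and $t+2\rho$ land on $S$. If $S$ is the union of two subcontinua, then two of these rays land on the same one. By Lemma~\ref{l.separation}(a), that subcontinuum contains $N$, and hence it equals $S$.
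\end{proof}

\section{Bounded deviations: Proof of Theorems~\ref{t.criteria} and \ref{t.angles}}

The main step is the following.

\begin{prop}\label{p.bounded}
If $\varphi|_A$ has bounded deviations, then $N$ contains no accessible point.
\end{prop}

The hypothesis gives no control of the dynamics outside $A$. We therefore encode the rays by winding numbers around points of $\cB=\bd\cU$.

The group $\Gamma=\Z^2$ acts on $\C$ by $\Phi^nT^k$ and on $\R$ by $g^nT^k$. Let $\tau(n,k)=n\rho+k$. This homomorphism is injective and has dense image. By (F2), the rotation number on $A$ equals $\rho$. So for $\gamma\in\Gamma$, $s\in E$ and $z\in\cB$ we have
\begin{equation}\label{e.gamma}
x_{\gamma s}=\gamma x_s,\qquad\eta(\gamma s)=\eta(s)+\tau(\gamma),\qquad|\pi_1(\gamma z)-\pi_1(z)-\tau(\gamma)|\le C .
\end{equation}

For $s\in E$, the closed ray $\ol\sigma_s=\sigma_s\cup\{x_s\}$ is asymptotic to an upward vertical half-line, and its complement is simply connected. Let $\alpha_s(z)$ be the branch of $\arg(z-x_s)$ on this complement which takes the principal value far to the right. If $\pi_1(z)\ne\pi_1(x_s)$, let $k_s(z)$ be the integer nearest to $\alpha_s(z)/\pi$. The function $k_s$ is locally constant. It equals $0$ on the half-plane to the right of $\ol\sigma_s$ and $-1$ on the half-plane to the left. We call $0$ and $-1$ the \emph{standard values} on the right and on the left of $x_s$, respectively. Moreover, for $b\in E$,
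\begin{equation}\label{e.sign}
k_s(x_b)=\operatorname{sign}(b-s)\qquad\text{whenever }\ \ol\sigma_b\ssq\{\pi_1<\pi_1(x_s)\}.
\end{equation}
Indeed, $k_s$ is constant on $\ol\sigma_b$. A high point of $\sigma_b$ can be moved horizontally, without meeting $\ol\sigma_s$, to the far left if $b<s$, and over $x_s$ to the far right if $b>s$.

\begin{lem}\label{l.equivariant}
There is $C_1$ such that $k_{\gamma s}(\gamma z)=k_s(z)$ for all $\gamma\in\Gamma$, $s\in E$ and $z\in\cB$ with $|\pi_1(z-x_s)|>C_1$.
\end{lem}

\begin{proof}
For $z\in\cB$, let $a(w,z)$ be the branch of $\arg(z-w)$, $w\in\cU$, which lies in $(-\pi,0)$ for high $w$. Then $\alpha_s(z)$ is the limit of $a(w,z)$ as $w\to x_s$ along $\sigma_s$. To see this, note that $-\pi/2$ plus the variation of $\arg(z-w)$ as $w$ descends $\sigma_s$ is continuous in $z\notin\ol\sigma_s$, and gives the principal value far to the right. By (F3), applied to $\log(\Phi(z)-\Psi)$, the number $\alpha_{g(s)}(\Phi(z))$ may be computed along $\Phi(\sigma_s)$ instead of $\sigma_{g(s)}$.

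Since $\Phi$ preserves orientation, the quotient $(\Phi(z)-\Phi(w))/(z-w)$ has a continuous argument $\Delta(w,z)$ on the connected set $\{w\ne z\}$. It is symmetric, because $\Delta(w,z)-\Delta(z,w)$ is constant and antisymmetric. Fix a horizontal strip containing $\cA$ in its interior, and let $d$ bound $|\Phi-\mathrm{Id}|$ on it. On the convex set of pairs in this strip with $\pi_1(z-w)>2d$, the numerator and the denominator have positive real part. We normalise $\Delta$ to be the difference of their principal arguments there.

For fixed $z\in\cB$, the function $a(\Phi(w),\Phi(z))-a(w,z)-\Delta(w,z)$ has values in $2\pi\Z$, so it is constant on $\cU$. For $w\in\cU$ in the strip, all three terms tend to $0$ along $T^{-j}w$ as $j\to\infty$. So the constant is $0$. Passing to the limit along $\sigma_s$, we get
\[
\alpha_{g(s)}(\Phi(z))=\alpha_s(z)+\Delta(x_s,z).
\]
By the normalisation and the symmetry of $\Delta$, this gives $k_{g(s)}(\Phi(z))=k_s(z)$ whenever $|\pi_1(z-x_s)|>2d$. For $C_1=2d+2C$, this inequality holds along the whole orbit, by \eqref{e.gamma}. Equivariance under $T$ is obvious.
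\end{proof}

\begin{lem}\label{l.width}
For each $s\in E$, the widths of the rays $\sigma_{\gamma s}$, $\gamma\in\Gamma$, are bounded.
\end{lem}

\begin{proof}
Write $r=\gamma s$. By Lemma~\ref{l.equivariant} and \eqref{e.gamma}, there is $M_1$, independent of $\gamma$, such that $k_r$ takes the standard values at all points of $\cB$ outside the strip $\Sigma=\{z\mid|\pi_1(z-x_r)|<M_1\}$. By \eqref{e.gamma}, $\pi_1(x_r)-r$ is bounded independently of $\gamma$. After enlarging $M_1$, we may therefore assume that $\Psi(r+i[1,\infty))\ssq\Sigma$. Then $k_r$ also takes the standard values at all sufficiently high points of $\bd\Sigma$.

Let $y\in(0,1)$ be so small that $\Psi(r+i(0,y])\ssq\Sigma$. Every component $c$ of $\cU\cap\bd\Sigma$ is a vertical segment or half-line which divides $\cU$ into two parts, and $k_r$ has the same value at both ends of $c$. Since $k_r$ changes by $\pm2$ each time $c$ crosses the analytic curve $\sigma_r$, the number of crossings is even. So $c$ does not separate $\Psi(r+i)$ from $\Psi(r+iy)$ in $\cU$.

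By (F5), applied in $\cU\cong\R^2$, these two points are joined by a path in $\cU\cap\Sigma$. Projecting its high parts vertically, we can keep this path below a fixed height. Its diameter is then bounded independently of $\gamma$ and $y$. By (F4), the same holds for $\Psi(r+i[y,1])$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.bounded}]
For $s\in E$ let $D(s)=\pi_1(x_s)-\eta(s)$. By \eqref{e.gamma}, $|D(\gamma s)-D(s)|\le C$.

Suppose first that $|D|\le M_2$ on $E$. Pass to the covering annulus $\C/q\Z$ with an integer $q>2M_2$. There the prime ends rotation number is $\rho/q$, and $\sigma_s$ has angle $\eta(s)/q\bmod1$. By \eqref{e.access}, no set $\Theta(z)$ in this cover is the whole circle. By Lemma~\ref{l.wild}, accessible points have a single angle in the cover, and hence also in $\A$.

So we may assume that $D$ is unbounded and, after a reflection, that $\sup D=+\infty$. Then every open interval contains values $\eta(r)$, $r\in E$, with $\pi_1(x_r)$ arbitrarily large. This has the following consequence.

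\smallskip
\noindent$(*)$ \emph{Suppose that two families of landing rays lie in a common half-plane $\{\pi_1<c\}$, and that their sets of $\eta$-values are bounded and at positive distance from each other. Then the unions of the two families have disjoint closures.}
\smallskip

Otherwise, after passing to subsequences, some point $z$ is a limit of points on rays with $\eta\le t'$, and also a limit of points on rays with $\eta\ge t''$, where $t'<t''$ and all these rays lie in $\{\pi_1<c\}$. Choose $r\in E$ with $t'<\eta(r)<t''$ and $\pi_1(x_r)>c+1$. The part of $\sigma_r$ from the top to its first point on the line $\pi_1=c+1$ divides the half-plane $\{\pi_1<c+1\}$ in two. The two kinds of rays lie on different sides, so $z\in\sigma_r$. This contradicts the continuity of $\eta\circ\pi_1\circ\Psi^{-1}$ at $z$, and $(*)$ follows.

Now let $b\in E$ and $t=\eta(b)$, and suppose that $x_b$ projects to a point of $N$. By \eqref{e.access}, there are $\delta\in(0,1)$ and $b_n\in E$ with $x_{b_n}\to x_b$ and $|\eta(b_n)-t|\ge3\delta$. For $a\in E$, consider
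\[
S=\{s\in\Gamma a\mid|\eta(s)-t|\le\delta\}.
\]
We choose $a$ with $D(a)$ so large that $\pi_1(x_s)>\sup\pi_1(\sigma_b)+C_1+C+3$ for all $s\in S$. By Lemma~\ref{l.width}, the rays $\sigma_s$ with $s\in S$ lie in a common left half-plane. By $(*)$, some disk of radius less than $1$ around $x_b$ misses all of them for which $|\eta(s)-t|\ge\delta/2$. Fix $b'=b_n$ such that $x'=x_{b'}$ lies in this disk. Then \eqref{e.sign} gives
\begin{equation}\label{e.jump}
k_s(x')=\operatorname{sign}(t-\eta(s))\qquad\text{for all $s\in S$ with }|\eta(s)-t|\ge\delta/2 .
\end{equation}

Next, consider the infinite set $\Gamma_0=\{\gamma\in\Gamma\mid|\tau(\gamma)|<\delta/16\}$. The points $\gamma x'$ with $\gamma\in\Gamma_0$ stay in a bounded set. So there is a point $z$ each of whose neighbourhoods contains $\gamma x'$ for infinitely many $\gamma\in\Gamma_0$. The rays $\sigma_{\gamma b'}$, $\gamma\in\Gamma_0$, lie in a common left half-plane by Lemma~\ref{l.width}, and their $\eta$-values are at distance at least $\delta$ from $\eta(S)$. By $(*)$, a small disk around $z$ misses all $\ol\sigma_s$ with $s\in S$. It lies to the left of their landing points, so every $k_s$ with $s\in S$ is constant on it. Hence there are $\gamma,\gamma'\in\Gamma_0$ with $\tau(\gamma)>\tau(\gamma')$ and
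\[
k_s(\gamma x')=k_s(\gamma'x')\qquad\text{for all }s\in S .
\]
Let $\beta=(\gamma')^{-1}\gamma$, so that $0<\tau(\beta)<\delta/8$. If $r\in\Gamma a$ and $|\eta(r)-t|\le7\delta/8$, then $\gamma r\in S$, and Lemma~\ref{l.equivariant} yields
\[
k_r(x')=k_{\gamma r}(\gamma x')=k_{\gamma r}(\gamma'x')=k_{\beta r}(x').
\]
Start from some $r\in\Gamma a$ with $\eta(r)-t\in(-7\delta/8,-\delta/2)$, and apply $\beta$ until $\eta(r)-t$ first reaches $[\delta/2,5\delta/8)$. The value of $k_r(x')$ never changes, which contradicts \eqref{e.jump}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.angles}}
By Proposition~\ref{p.bounded} or Lemma~\ref{l.wild}, according to the hypothesis, the invariant $G_\delta$ set $\bd U\sm N$ contains all accessible points. In particular it is dense. \qed

\subsection{Proof of Theorem~\ref{t.criteria}}
By (F2), both $\rho^+$ and $\rho^-$ are irrational. So the preceding results apply to both sides of $A$, and we write $\theta^\pm$, $\Theta^\pm$ and $N^\pm$.

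It suffices to show that $N^+=N^-=\emptyset$. Indeed, in this case $\theta^\pm$ are semiconjugacies on the pinched continua $\bd U^\pm$, and they are monotone because their fibres are the sets $I(\{t\})$. By Lemma~\ref{l.lift} they give linearising maps $H^\pm\colon\bd\cU^\pm\to\R$. By Lemma~\ref{l.unique}, applied in $X=A$, we may assume that $H^+=H^-$ on $\cP=\bd\cU^+\cap\bd\cU^-$. Together they define a continuous map on $\bd\cA$. Each of its fibres is the union of two continua with a common pinch point, so this map is linearising. Now Theorem~\ref{t.main}(c) and Corollary~\ref{c.annulus} apply.

\smallskip
(a) Suppose that $z\in N^+$. Choose three rays with distinct angles in $\inter\Theta^+(z)$, landing at points $x_1,x_2,x_3$. Join $x_1$ to $x_2$ by an arc in $A$, and follow an arc in $A$ from $x_3$ until it first meets that arc. (The arcs may be degenerate.) This gives continua $Y_{ij}\ni x_i,x_j$, $i<j$, which have exactly one common point $c$. If $n\rho$ is close to $0$ in $\T$, then the three angles still lie in $\inter\Theta^+(\varphi^n(z))$. By Lemma~\ref{l.separation}(a), the point $\varphi^n(z)$ lies in all $Y_{ij}$, so it equals $c$. Hence $z$ is periodic, a contradiction. The same argument applies to $N^-$.

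\smallskip
(b) By Theorem~\ref{t.angles}, $P$ is contained neither in $N^+$ nor in $N^-$. By Lemma~\ref{l.connected}, both sets are empty.

\smallskip
(c) Let $h$ semiconjugate $\varphi|_A$ to the rotation by an irrational $\beta$. Since $h$ extends to an annular neighbourhood of $A$, it is homotopic to $dp$ for some $d\in\Z$. So it lifts to $H\colon\cA\to\R$ with $H-d\pi_1$ periodic, and $H\circ\Phi-H$ is a constant in $\beta+\Z$. It follows that $d\ne0$ and that the deviations are bounded. By (F2), $\beta=d\rho^\pm\bmod1$.

The dense orbit lies in $\bd U^+$ or in $\bd U^-$, so we may assume that $\bd U^+=\bd A$. Then $P=\bd U^-$, and $N^-=\emptyset$ as in (b). By Theorem~\ref{t.angles}, the set $\bd U^+\sm N^+$ is residual, so it contains a dense orbit. Hence the continuous invariant function $h-d\theta^+$ is equal to a constant $c$ on this set, which includes all accessible points. By \eqref{e.access}, $d\,\Theta^+(z)=\{h(z)-c\}$ for every $z\in\bd U^+$. Thus $\Theta^+(z)$ is finite, and by Lemma~\ref{l.connected} it is a single point. \qed

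\section{An example with oscillating hairs}

In this section we prove Theorem~\ref{t.example}. Let $g\colon\R\to\R$ now be the lift of a Denjoy homeomorphism with translation number $\rho$. Let $K\ssq\R$ be the lift of its minimal Cantor set and $\eta$ its lifted Poincar\'e semiconjugacy. With $m(y)=\min\{y,1\}$, the map
\[
\Xi(x,y)=\bigl(m(y)\,x+(1-m(y))\,\eta(x)+\sin(\log y),\ y\bigr)
\]
is a homeomorphism of the open upper half-plane which commutes with $T$. Let $A$ be the projection to $\A$ of
\[
\cA=(\R\times\{0\})\cup\Xi(K\times(0,1]).
\]
The hair $\Xi(\{x\}\times(0,1])$ accumulates on $[\eta(x)-1,\eta(x)+1]\times\{0\}$. Hence $A$ is a continuum with empty interior. Its complement has two components, so it is annular, and $P=\T\times\{0\}$. The closures in $\cA^*$ of the unions of the hairs with $x\le0$ and with $x\ge0$ form a splitting.

Let $v$ be an increasing homeomorphism of $(0,\infty)$ with $v(1)=1$ and $v(y)/y\to1$ as $y\to0$. Define $\Phi=\Xi\circ(g\times v)\circ\Xi^{-1}$ for $y>0$, and $\Phi(x,y)=(x+\rho,y)$ for $y\le0$. The horizontal displacement of $\Phi$ at $\Xi(x,y)$ is
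\[
\rho+\sin(\log v(y))-\sin(\log y)+O(y),
\]
which tends to $\rho$ uniformly as $y\to0$. So $\Phi$ projects to a homeomorphism of $\A$ which is isotopic to the identity and preserves $A$. By Theorem~\ref{t.main}(a), it has rotation number $\rho$ on all of $A$.

For $\varphi_1$ we take $v(y)=y-y^2(1-y)/2$ on $(0,1]$ and $v(y)=y$ for $y\ge1$. Suppose that $h$ semiconjugates $\varphi_1|_A$ to the rotation by an irrational $\beta$. On the circle $P$, the function $e^{2\pi ih}$ is an eigenfunction of the rotation by $\rho$. So $h(x,0)=dx+c$ and $\beta=d\rho\bmod1$, with an integer $d\ne0$. Let $z=\Xi(x,y_0)$ with $x\in K$ and $y_0<1$, and put $y_n=v^n(y_0)$. Then $y_n\to0$ and
\[
\Phi^n(z)=\bigl(\eta(x)+n\rho+\sin(\log y_n)+o(1),\ y_n\bigr).
\]
By the uniform continuity of $h$, the sequence $d\sin(\log y_n)$ must converge in $\T$. But $\log y_n$ tends to $-\infty$ with steps tending to $0$, so $\sin(\log y_n)$ accumulates on all of $[-1,1]$. This contradiction proves (i). By Theorem~\ref{t.main}(b), it also shows that $A$ has no thin splitting.

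For $\varphi_2$ we take $v(y)=y$. The formulas $H(\Xi(x,y))=\eta(x)+\sin(\log y)$ and $H(x,0)=x$ define a continuous map on $\cA$, which projects to a semiconjugacy to the rotation by $\rho$. Since $A$ has no thin splitting, Theorem~\ref{t.main}(c) rules out a monotone one. This proves (ii). \qed

\end{document}
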